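# Parabolic Tamari lattices are congruence uniform and trim: a proof from the definitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mühle proved that the parabolic Tamari lattice $\mathrm{Tam}(\alpha)$ is congruence uniform and trim for every composition $\alpha$. We give a short proof from the definitions. It assumes no theorem about the weak order or the classical Tamari lattice, and it does not assume that $\mathrm{Tam}(\alpha)$ is a lattice. We encode the permutations by integer vectors. Both properties then come from one operation, which raises an initial segment of a vector to its maximum.

## 1. Introduction

### The theorem

A composition $\alpha=(\alpha_1,\dots,\alpha_r)$ of $n$ cuts $[n]=\{1,\dots,n\}$ into consecutive intervals of lengths $\alpha_1,\dots,\alpha_r$, called *regions*. Let $\mathfrak S_\alpha$ be the set of permutations $w=w_1\cdots w_n$ that increase on each region. Put
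$$\mathrm{Inv}(w)=\{(i,k): i<k,\ w_i>w_k\},\qquad \mathrm{Des}(w)=\{(i,k): i<k,\ w_i=w_k+1\}.$$
These pairs are the *inversions* and the *descents* of $w$. Call $w\in\mathfrak S_\alpha$ *avoiding* if there are no $i<j<k$ in three different regions with $(i,k)\in\mathrm{Des}(w)$ and $w_j>w_i$. The poset $\mathrm{Tam}(\alpha)$ of Mühle and Williams [14] consists of the avoiding permutations, ordered by inclusion of inversion sets.

In a finite lattice, $x$ is *join-irreducible* if it has exactly one lower cover $x_*$, and *meet-irreducible* if it has exactly one upper cover $x^*$. Let $\mathrm{con}(x,y)$ be the finest lattice congruence that identifies $x$ and $y$.

- The lattice is **congruence uniform** if $x\mapsto \mathrm{con}(x_*,x)$ is injective on join-irreducibles and $x\mapsto\mathrm{con}(x,x^*)$ is injective on meet-irreducibles. (In every finite lattice, each of these maps has as its image the set of join-irreducible congruences [9, Theorem 2.30]. So this is the usual requirement that they be bijections onto that set.)
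- It is **extremal** if the number of join-irreducibles and the number of meet-irreducibles both equal the maximum length of a chain.
- It is **trim** if it is extremal and some chain of maximum length consists of left modular elements. An element $e$ is *left modular* if $(x\vee e)\wedge y=x\vee(e\wedge y)$ whenever $x\le y$.

**Theorem** (Mühle [13, Theorem 1.1]). *For every $n>0$ and every composition $\alpha$ of $n$, the poset $\mathrm{Tam}(\alpha)$ is a congruence uniform and trim lattice.*

### Previous proofs

I know of two routes to this theorem.

Mühle's proof [13] obtains congruence uniformity from three results: Caspard's theorem that the weak order is congruence uniform [3], the theorem that $\mathrm{Tam}(\alpha)$ is a quotient of a weak order interval [14], and Day's inheritance theorem [7]. It counts join-irreducibles using canonical join representations and the bijection with parabolic noncrossing partitions from [14]. It counts meet-irreducibles using semidistributivity. After constructing a long chain, it applies the theorem of Thomas and Williams that extremal semidistributive lattices are trim [19].

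The second route combines several papers. Ceballos, Fang and Mühle [4] showed, using Mühle's results, that $\mathrm{Tam}(\alpha)$ is a $\nu$-Tamari lattice. Fang, Mühle and Novelli [8] gave a simpler, independent proof through integer codes and the $\nu$-bracket vectors of [5]. Every $\nu$-Tamari lattice is an interval of a classical Tamari lattice [16]. The classical lattices are congruence uniform and trim [2, 10, 12], and both properties pass to intervals [7, 18].

Related general tools are the interval-doubling criterion of Combe and Giraudo for lattices of integer vectors [6], and Segovia's criteria for left modularity and extremality [17].

### What is new

The contribution is the proof, which is complete in Sections 2 and 3 and uses none of the results just listed.

Section 2 encodes the permutations. Up to a shift, the code is that of [8], which extends those of [1, 11], and Proposition 2 is a form of [8, Theorem 1.1]. Our proof of it is different. One short lemma gives both the order embedding and its surjectivity, with no induction on compositions.

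Section 3 treats both lattice properties together. A single labelling bounds the numbers of irreducibles and distinguishes their congruences. Raising an initial segment supplies the separating congruences and proves left modularity. The long chain is the one used in [13]. Semidistributivity, canonical join representations, noncrossing partitions and interval doublings play no role.

Sections 4 and 5 are complements and are not needed for the Theorem. They derive the other three theorems in the introduction of [13] from the same setup.

## 2. From permutations to codes

Let $p(i)$ be the largest element of the region containing $i$. An *arc* is a pair $(i,k)$ with $p(i)<k\le n$. Thus $\mathfrak S_\alpha$ consists of the permutations all of whose inversions are arcs.

Let $\prec$ be the linear order on $[n]$ that lists the regions from left to right, but lists **each region from right to left**. For $\alpha=(2,3)$ it is $2\prec1\prec5\prec4\prec3$.

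A *code* is a map $f:[n]\to[n]$ such that $f\ge p$ and
$$i\preceq j\ \text{ and }\ p(j)\le f(i)\quad\Longrightarrow\quad f(j)\le f(i).\tag{C}$$
Let $\mathcal C$ be the set of codes, ordered pointwise. Put
$$A(f)=\{(i,k):p(i)<k\le f(i)\}.$$
Condition (C) can then be restated as
$$i\preceq j\quad\Longrightarrow\quad (j,\,f(i)+1)\notin A(f).\tag{C$'$}$$

For $w\in\mathfrak S_\alpha$, let $c_w(i)$ be the largest $k\in[p(i),n]$ such that $w_m<w_i$ for all $m$ with $p(i)<m\le k$.

The map $c_w$ is a code. Indeed, let $i\prec j$ and $p(j)\le c_w(i)$. Either $j$ lies to the left of $i$ in the same region, or $p(i)<j\le c_w(i)$. In both cases $w_j<w_i$. Now $w_m<w_i$ for $p(i)<m\le p(j)$, and $w_m<w_j<w_i$ for $p(j)<m\le c_w(j)$. Hence $c_w(j)\le c_w(i)$.

By definition $A(c_w)\subseteq\mathrm{Inv}(w)$. Moreover,
$$w\text{ is avoiding}\iff \mathrm{Des}(w)\subseteq A(c_w),$$
because for a descent $(i,k)$, the positions $m\le k$ in the region of $k$ satisfy $w_m<w_i$ automatically.

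**Lemma 1.** *Let $f$ be a code and let $w\in\mathfrak S_\alpha$ satisfy $\mathrm{Des}(w)\subseteq A(f)\subseteq \mathrm{Inv}(w)$. Then $\mathrm{Inv}(w)$ is the transitive closure of $A(f)$, and $f=c_w$.*

*Proof.* The relation $\mathrm{Inv}(w)$ is transitive. By induction on $b-a$, the first claim follows once we show that $A(f)$ contains every inversion $(a,b)$ for which no $m$ with $a<m<b$ has $w_a>w_m>w_b$.

Follow the positions of the values $w_a,w_a-1,\dots,w_b$. They start at $a$, end at $b$, and never lie strictly between $a$ and $b$. So some step goes from a position $i\le a$ to a position $k\ge b$. This step is a descent, so $f(i)\ge k\ge b$.

Since $w_i\le w_a$, the pair $(i,a)$ is not an inversion, and hence is not in $A(f)$. As $a\le f(i)$, this forces $a\le p(i)$. Thus $i$ and $a$ share a region, and $a\preceq i$. Now (C) gives $f(a)\ge f(i)\ge b$, so $(a,b)\in A(f)$.

For the second claim, $A(f)\subseteq\mathrm{Inv}(w)$ gives $f\le c_w$. If $f(i)<c_w(i)$, then $(i,f(i)+1)$ is an inversion. So a path of arcs in $A(f)$ leads from $i$ to $f(i)+1$. Its last arc contradicts (C′). ∎

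**Proposition 2.** *The map $w\mapsto c_w$ is a poset isomorphism $\mathrm{Tam}(\alpha)\to\mathcal C$.*

*Proof.* Let $u,v$ be avoiding. If $\mathrm{Inv}(u)\subseteq\mathrm{Inv}(v)$, then $c_u\le c_v$ by definition. Conversely, if $c_u\le c_v$, then $A(c_u)\subseteq A(c_v)$. Taking transitive closures gives $\mathrm{Inv}(u)\subseteq\mathrm{Inv}(v)$ by Lemma 1.

For surjectivity, let $f$ be a code. Choose $w\in\mathfrak S_\alpha$ with $A(f)\subseteq \mathrm{Inv}(w)$ and with as few inversions as possible. Such permutations exist: giving earlier regions larger values makes every arc an inversion. Exchanging the two values of a descent removes that inversion and changes no other. So minimality gives $\mathrm{Des}(w)\subseteq A(f)$. By Lemma 1, $f=c_w$, and therefore $w$ is avoiding. ∎

## 3. Proof of the Theorem

We work in $\mathcal C$. From now on, "before", "after", "last" and "initial segment" refer to the order $\prec$. We need three observations.

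**(a)** *The pointwise minimum of two codes is a code.* To check (C) at $i$, use whichever code is smaller at $i$. The constant $n$ is the greatest code, so $\mathcal C$ is a lattice whose meet is the pointwise minimum. Its least element is $p$.

**(b)** *Raising all entries of a code on an initial segment to $n$ gives a code.* If $i$ is in the segment, then (C) is trivial. Otherwise neither $f(i)$ nor $f(j)$ has changed.

**(c)** *For each arc $(a,b)$ there is a greatest code with entry $b-1$ at $a$*, namely
$$M_{a,b}(j)=\begin{cases}b-1&\text{if }a\preceq j\text{ and }p(j)<b,\\ n&\text{otherwise.}\end{cases}$$
This map satisfies (C). Condition (C) with $i=a$ says that it lies above every code $f$ with $f(a)=b-1$.

For codes $f<g$, let $a$ be the last position where they differ. The **label** of the pair $f<g$ is the arc $(a,f(a)+1)$. The label of a join-irreducible $g$ is that of $g_*<g$. The label of a meet-irreducible $f$ is that of $f<f^*$.

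### Step 1. Irreducibles of each kind are determined by their labels

Let $g$ be join-irreducible with label $(a,b)$, and let $h$ be any code with $h(a)\ge b$. Then $(g\wedge h)(a)\ge b>g_*(a)$. So $g\wedge h\not\le g_*$, which means $g\wedge h=g$. Hence $g$ is the least code whose entry at $a$ is at least $b$.

Let $f$ be meet-irreducible with label $(a,b)$. Then $f\le M_{a,b}$ by (c), while $f^*\not\le M_{a,b}$ because $f^*(a)\ge b$. Hence $f=M_{a,b}$.

### Step 2. Congruence uniformity

Fix an arc $(a,b)$. For a code $f$, obtain $\sigma f$ by raising to $n$ all entries before $a$, and also the entry at $a$ if it is at least $b-1$. By (b), $\sigma f$ is a code.

The map $\sigma$ acts on each entry by a weakly increasing function, so it preserves order and meets. Also $f\le\sigma f=\sigma\sigma f$. Applying $\sigma$ to
$$f\vee h\ \le\ \sigma f\vee\sigma h\ \le\ \sigma(f\vee h)$$
gives $\sigma(f\vee h)=\sigma(\sigma f\vee\sigma h)$. So the relation $\sigma f=\sigma g$ is a lattice congruence, which we call $\theta_{a,b}$. By construction, it identifies a pair with label $(a',b')$ exactly when
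$$a'\prec a,\qquad\text{or}\qquad a'=a\ \text{ and }\ b'\ge b.\tag{1}$$

Suppose that two covers, with labels $(a,b)$ and $(a',b')$, generate the same congruence. The congruence $\theta_{a,b}$ identifies the first, and hence the second. So (1) holds. By symmetry, (1) also holds with the labels exchanged, so the labels are equal. By Step 1, $\mathcal C$ is congruence uniform.

### Step 3. Extremality

Let $N$ be the number of arcs. By Step 1, there are at most $N$ join-irreducibles and at most $N$ meet-irreducibles. For each arc $(a,b)$, put
$$e_{a,b}(j)=\begin{cases}n&\text{if }j\prec a,\\ b&\text{if }j=a,\\ p(j)&\text{if }j\succ a.\end{cases}$$
This is a code, since for $i\prec j$ either the entry at $i$ is $n$ or the entry at $j$ is $p(j)$. Together with $p$, these codes form a chain of length $N$.

In any finite lattice, each step up a chain puts a new join-irreducible below the current element, and dually. So the length of a chain is at most the number of irreducibles of either kind. Thus both numbers, and the maximum length of a chain, equal $N$.

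### Step 4. Left modularity

The least element $p$ is trivially left modular. Let $e=e_{a,b}$, let $f\le g$ be codes, and put $z=f\vee(e\wedge g)$. The inequality $z\le (f\vee e)\wedge g$ holds in every lattice.

We have $g\le e$ before $a$, and $e\le g$ after $a$. So there is an initial segment $I$ with $g\le e$ on $I$ and $e\le g$ off $I$. Since $z\ge e\wedge g$, it follows that
$$z\ge g\ \text{ on } I,\qquad z\ge e\ \text{ off } I.$$
Let $z'$ be the code obtained from $z$ by raising its entries on $I$ to $n$. Then $z'\ge f$ and $z'\ge e$, so
$$(f\vee e)\wedge g\ \le\ z'\wedge g\ \le\ z .$$
Thus the chain of Step 3 consists of left modular elements, and $\mathcal C$ is trim. With Proposition 2, this proves the Theorem. ∎

## 4. Complement: the irreducibles and the Galois graph

By Steps 1 and 3, each arc $(a,b)$ labels exactly one meet-irreducible, namely $M_{a,b}$, and exactly one join-irreducible $J_{a,b}$. Moreover,
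$$J_{a,b}\le f\iff f(a)\ge b.\tag{2}$$

The map equal to $b$ on $[a,p(a)]$ and to $p$ elsewhere is a code. By (C), it lies below every code $f$ with $f(a)\ge b$. So this map is $J_{a,b}$. Its arc set $[a,p(a)]\times[p(a)+1,b]$ is already transitive. It is therefore the inversion set of the corresponding permutation, which is the permutation $w_{a,b}$ of [13], with unique descent $(a,b)$.

**Corollary 3** ([13, Theorem 1.4]). *The poset of join-irreducibles of $\mathrm{Tam}(\alpha)$ has $r-1$ components. The $s$-th component is the product of chains with $\alpha_s$ and $\alpha_{s+1}+\dots+\alpha_r$ elements.*

*Proof.* By (2), $J_{a,b}\le J_{a',b'}$ exactly when $a$ and $a'$ share a region, $a'\le a$, and $b\le b'$. ∎

Given a longest chain $x_0<\dots<x_N$ of an extremal lattice, number the irreducibles so that
$$x_s=j_1\vee\dots\vee j_s=m_{s+1}\wedge\dots\wedge m_N\quad\text{for all }s.$$
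The *Galois graph* has an edge $j_s\to j_t$ when $s\ne t$ and $j_s\not\le m_t$.

**Corollary 4** ([13, Theorem 1.3]). *For distinct arcs $(a,b)$ and $(a',b')$, the Galois graph has an edge $J_{a,b}\to J_{a',b'}$ exactly when one of the following holds:*

- *$a,a'$ share a region and $a\le a'<b'\le b$;*
- *$a',a,b'$ lie in three different regions and $a'<a<b'\le b$.*

*Proof.* Let $e$ belong to the chain of Step 3. By (2), $e$ is the join of the $J_{a,b}$ with $(a,b)\in A(e)$. It is also the meet of the $M_{a,b}$ with $(a,b)\notin A(e)$: each of these lies above $e$, and $M_{i,e(i)+1}$ agrees with $e$ at $i$ whenever $e(i)<n$. So $J_{a,b}$ and $M_{a,b}$ receive the same number.

By (2), $J_{a,b}\not\le M_{a',b'}$ means $M_{a',b'}(a)<b$. This says $a'\preceq a$ and $p(a)<b'\le b$, which is the stated condition. ∎

## 5. Complement: the core label order

In a finite lattice, every cover generates the same congruence as $x_*<x$ for some join-irreducible $x$ [9, Theorem 2.30]. By Step 2, for a cover with label $(a,b)$ this join-irreducible is $J_{a,b}$. So our labelling of covers agrees with the one in [13].

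Let $g_\downarrow$ be the meet of $g$ and all its lower covers. The *core label set* $\Psi(g)$ is the set of labels of covers in $[g_\downarrow,g]$. The *core label order* compares elements by inclusion of these sets. See [15] for a recent study of this order on $\nu$-Tamari lattices.

For a set $X$ of arcs, we use the following notation.

- $X_a=\{k:(a,k)\in X\}$.
- $X'_k=X_k$ if $k=p(k)$, and $X'_k=\emptyset$ otherwise.
- $F_a(X)$ is the set of $k$ with $p(a)<k\le n+1$ for which no $(j,l)\in X$ has $j\succ a$ and $p(j)<k\le l$.

Write $F_a(f)=F_a(A(f))$. This set depends only on the entries of $f$ after $a$, and it can only grow when they are lowered. Condition (C′) says that $f(a)+1\in F_a(f)$ for all $a$.

**Lemma 5.** *The map $\Psi$ is a bijection from $\mathcal C$ to the family of arc sets $X$ such that, for every $a$,*
$$X_a=\emptyset\qquad\text{or}\qquad X_a=\{k\}\cup X'_k\ \text{ for some }k\in F_a(X)\cap[n].\tag{$*$}$$

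*Proof.* Fix a code $g$, and put $d=g_\downarrow$ and $X=\Psi(g)$. Let $m_a$ be the largest element of $F_a(g)$ that is at most $g(a)$, if there is one.

*Lower covers.* If $k\in F_a(g)$ and $k\le g(a)$, then lowering $g(a)$ to $k-1$ gives a code. If $f<g$ has label $(a,k)$, then $k$ is such a value and $f$ lies below the resulting code. So the lower covers of $g$ are obtained by lowering one entry $g(a)$ to $m_a-1$. Hence $d(a)=m_a-1$ if $m_a$ exists, and $d(a)=g(a)$ otherwise.

*The labels.* We claim that
$$X_a=\{k\in F_a(d): d(a)<k\le g(a)\}.\tag{3}$$
The inclusion $\subseteq$ holds because $F_a(f)\subseteq F_a(d)$ for $f\ge d$. For the converse, take the map that equals $d$ after $a$ and equals $g$ elsewhere. It is a code by (a) and (b). Lowering its entry at $a$ to $d(a)$, one cover at a time, produces all the stated labels. In particular, $X_a\ne\emptyset$ exactly when $m_a$ exists, and then $m_a=\min X_a$.

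*We have $F_a(g)=F_a(X)$.* The inclusion $\subseteq$ follows from $X\subseteq A(g)$. Conversely, suppose that $p(j)<k\le g(j)$ for some $j\succ a$, and take the last such $j$. Then $k\in F_j(g)$, so $k\le m_j$. The arc $(j,m_j)\in X$ shows that $k\notin F_a(X)$.

*The set $X$ satisfies $(*)$.* Suppose that $k=m_a$ exists. Every $j\succ a$ with $p(j)<k$ has $d(j)\le g(j)<k$. If $k\ne p(k)$, it follows that $k+1\in F_a(g)$, so $g(a)=k$ and $X_a=\{k\}$.

If $k=p(k)$, then $k$ comes first in its region under $\prec$. So for $h=g$ and for $h=d$,
$$\{l\in F_a(h):l>k\}=\{l\in F_k(h):l>h(k)\}.$$
Comparing least elements for $h=g$ gives $g(a)=g(k)$. Then the case $h=d$ and (3) give $X_a\setminus\{k\}=X_k$.

*Bijectivity.* Now let $X$ be any arc set satisfying $(*)$. By (3), $\Psi(g)_a$ depends only on the entries of $g$ at and after $a$. We choose these entries from last to first. Once $\Psi(g)_j=X_j$ for all $j\succ a$, we have $F_a(g)=F_a(X)$. Exactly one choice then gives $\Psi(g)_a=X_a$. Namely, $g(a)+1$ is the least element of $F_a(X)$ if $X_a=\emptyset$, and is the successor of $\min X_a$ in $F_a(X)$ otherwise. ∎

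**Corollary 6** ([13, Theorem 1.2]). *The core label order of $\mathrm{Tam}(\alpha)$ is a meet-semilattice. It is a lattice if and only if $\alpha=(n)$ or $\alpha=(1,\dots,1)$.*

*Proof.* Let $X$ and $Y$ satisfy $(*)$. We show that $Z=X\cap Y$ does too. Suppose that $Z_a\neq\emptyset$, and let $k=\min Z_a$. Write $X_a=\{k_1<\dots<k_t\}$ and $k_0=a$. Iterating $(*)$ gives
$$k_s\in F_{k_{s-1}}(X),\qquad X'_{k_s}=\{k_{s+1},\dots,k_t\}\qquad(1\le s\le t).$$
In particular, $k_s=p(k_s)$ for $1\le s<t$. The same description applies to $Y_a$, so $Z_a=\{k\}\cup Z'_k$.

Suppose that $k\notin F_a(Z)$, so that some $(j,l)\in Z$ has $j\succ a$ and $p(j)<k\le l$. Let $s\ge1$ be least with $k_s>p(j)$. Then $k_s\le k\le l$, so $k_s\in F_{k_{s-1}}(X)$ forces $j\preceq k_{s-1}$. Hence $s>1$. Now $p(k_{s-1})=k_{s-1}\le p(j)$ gives $k_{s-1}\preceq j$. Thus $j=k_{s-1}\in X_a$. Likewise $j\in Y_a$. Since $j<k$, this contradicts the choice of $k$.

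So the core label sets are closed under intersection, and the core label order is a meet-semilattice. It is a lattice exactly when it has a greatest element. Every arc $(a,b)$ lies in $\Psi(J_{a,b})$, so a greatest element exists exactly when the set $R$ of all arcs satisfies $(*)$.

This holds for $\alpha=(n)$, where $R$ is empty, and for $\alpha=(1,\dots,1)$, where we take $k=a+1$. In all other cases, $r\ge2$ and some region has at least two elements. If this is not the final region, take $a\prec j$ in it. The arc $(j,p(a)+1)$ shows that $\min R_a\notin F_a(R)$. If it is the final region, take $a$ in the preceding region and put $k=\min R_a$. Then $R'_k=\emptyset$ but $|R_a|\ge2$. In both cases $(*)$ fails. ∎
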